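\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\bP}{\bar P}
\newcommand{\bg}{\bar\gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title{Spiky strings in the $AdS$--pp-wave limit at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $SL(2)$ operators of planar ${\cal N}=4$ SYM theory dual to strings with $n$ spikes, in the limit $n\to\infty$ with $S/n^2$ and $J/n$ fixed. This limit was previously known for the classical string and in a long-wavelength approximation at one loop. We show that the all-loop asymptotic Bethe equations reduce in this limit to a linear integral equation on a half-line, which has one gap if $J>n$. For $J=n$ we invert its one-loop part exactly. This expresses the anomalous dimension per spike, as a function of $\bP=2S/n^2$ and of the coupling, through a linear system with explicit coefficients. We obtain closed one-loop and two-loop formulas valid for all $\bP$. They connect the circular string at small $\bP$ to logarithmic scaling at large $\bP$. At any coupling the first power correction to logarithmic scaling is $(f^2/8-f/\pi^2)/\bP$, where $f$ is the scaling function. At strong coupling we recover the energy of the periodic-spike string in the $AdS$--pp-wave background.
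\end{abstract}

\maketitle

\section{Introduction}

Operators of large spin are among the few for which planar ${\cal N}=4$ SYM theory can be followed from weak to strong coupling in analytic form. For the operators dual to the folded string \cite{gkp}, the asymptotic Bethe equations \cite{bs,bes} become linear at large spin $S$. The resulting equations determine the coefficient $f(g)$ of $\ln S$ \cite{es,bes}, the constant term $B(g)$ of twist two \cite{fz}, and the generalized scaling function \cite{frs}. Here $g=\sqrt\lambda/4\pi$.

The string with $n$ spikes \cite{spiky} is associated with higher twist operators of the form
\begin{equation}\label{op}
{\rm tr}\,\big(\nabla_+^{S/n}\Phi\big)^n ,
\end{equation}
see also \cite{bgk}. Ishizeki, Kruczenski, Tirziu and Tseytlin \cite{iktt} extended this solution to $AdS_3\times S^1$, with angular momentum $J$ and winding $m$. They found that its classical energy has a finite limit per spike when
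\begin{equation}\label{lim}
n\to\infty,\qquad \bP=\frac{E+S}{n^2},\quad \bg=\frac{E-S-J}{n},\quad K=\frac Jn,\quad \frac mn\quad\hbox{fixed}.
\end{equation}
The limiting solution is a string with periodic spikes in the $AdS$--pp-wave background of \cite{ppwave}. They proposed that its energy is the strong coupling value of a thermodynamic limit of the spin chain, and asked for a Bethe ansatz derivation.

The closest subsequent work is that of Freyhult, Kruczenski and Tirziu \cite{fkt}. They identified the mode numbers of the spiky string and showed that, for $S\to\infty$ at fixed $J=n$ and any $g$,
\begin{equation}\label{fkt}
\frac{E-S-n}{n}=\frac f2\Big[\ln\Big(\frac{2S}{n}\sin\frac\pi n\Big)+\gE\Big]+\frac B2+o(1).
\end{equation}
They also took the limit (\ref{lim}) in the one-loop equations expanded at large rapidity, and left the all-loop solution as an open problem. At finite $n$, the classical energy was later derived from the strong coupling Bethe equations \cite{kt}, and its one-loop string correction from the algebraic curve \cite{brt}. To our knowledge, $\bg$ at finite $\bP$ has not been found at finite coupling, or exactly at one loop.

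Here we take the limit (\ref{lim}) at fixed $g$. The starting observation is that for $J=n$ all roots have the same mode number, once the branch of the momentum is chosen suitably. They fill a half-line $[a,\infty)$ whose endpoint stays at a finite distance from the origin. An expansion at large rapidity is therefore not available in general, but the equations still become linear and can be treated by the Wiener--Hopf method.

The main result is the system (\ref{sys}), (\ref{main}), which gives $\bP$ and $\bg$ for the operators (\ref{op}) as functions of $a$ and $g$. From it we obtain the one-loop and two-loop energies (\ref{one}), (\ref{two}) for all $\bP$, and the expansion
\begin{equation}\label{large}
\bg=\frac f2\big(\ln\pi\bP+\gE\big)+\frac B2+\Big(\frac{f^2}{8}-\frac{f}{\pi^2}\Big)\frac1{\bP}+\dots
\end{equation}
for all $g$. The first two terms agree with (\ref{fkt}), and the third is new. For $g\to\infty$ with $\bP/g$ fixed we recover the function found in \cite{iktt}.

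Let us say what is assumed. As in \cite{iktt}, we neglect wrapping corrections because $J\to\infty$. Given the Bethe equations, we prove that the states and their limit exist for $g$ below a threshold that depends on $\bP$ but not on $n$. At larger $g$ we make the same assumption as in \cite{bes,frs}, that the roots are real and the counting function is increasing. The strong coupling limit is a leading order asymptotic calculation, without error bounds.

In section II we derive the limiting equation for any $K\ge1$. Section III solves it for $K=1$. Section IV treats weak coupling and large $\bP$, and section V the comparison with the classical string. The Appendix collects the expansions and integrals that we need.

\section{Large $n$ limit of the $SL(2)$ Bethe equations}

\subsection{Bethe equations and mode numbers}

Let $u=x+g^2/x$ with $|x|>g$, and $x^\pm=x(u\pm\frac i2)$. The equations of \cite{bs,bes} are
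\begin{equation}\label{aba}
\Big(\frac{x_k^+}{x_k^-}\Big)^J=\prod_{j\ne k}^S\frac{u_k-u_j-i}{u_k-u_j+i}
\left(\frac{1-g^2/x_k^+x_j^-}{1-g^2/x_k^-x_j^+}\right)^2e^{2i\theta(u_k,u_j)},
\end{equation}
and $E-S-J=2g^2\sum_kq_2(u_k)$. The charges are $q_{m+1}=\frac im[(x^+)^{-m}-(x^-)^{-m}]$, and the dressing phase is
\begin{align}
\theta(u,v)&=\sum_{\substack{l>m\ge1\\ l-m\ {\rm odd}}}2(-1)^{\frac{l-m-1}2}\,lm\,g^{l+m}Z_{lm}\,
\big[q_{m+1}(u)q_{l+1}(v)-(u\leftrightarrow v)\big],\nonumber\\
Z_{lm}&=\int_0^\infty\frac{dt}{t}\,\frac{J_l(2gt)J_m(2gt)}{e^t-1}.
\end{align}
We use a basis of Bessel functions as in \cite{bbks}, keeping both parities as in \cite{basso}. Define real functions $c_m,s_m$ by
\begin{equation}\label{cs}
c_m(u)+is_m(u)=\frac1m\Big(\frac{ig}{x^+}\Big)^m=\int_0^\infty\frac{dt}t\,J_m(2gt)\,e^{-t/2+iut}.
\end{equation}
With $\epsilon_m=(-1)^{\lfloor m/2\rfloor}$, the charge $g^mq_{m+1}$ equals $2\epsilon_mc_m$ for odd $m$ and $-2\epsilon_ms_m$ for even $m$. For the momentum we take the branch $p=2\arg x^+$. It decreases continuously from $2\pi$ to $0$ along the real axis, with
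\begin{equation}\label{pp}
p'(u)=-2\int_0^\infty dt\,J_0(2gt)\,e^{-t/2}\cos ut .
\end{equation}
The logarithm of (\ref{aba}) is then
\begin{equation}\label{log}
Jp(u_k)+\sum_{j\ne k}\varphi(u_k,u_j)=2\pi n_k,\qquad
\varphi(u,v)=2\arctan\frac1{u-v}+R(u,v),
\end{equation}
where
\begin{align}
R(u,v)&=\sum_{l,m\ge1}M_{lm}\big[s_l(u)c_m(v)-c_m(u)s_l(v)\big],\nonumber\\
M_{lm}&=4m\,\delta_{lm}+16\,lm\,Z_{lm}\,\delta_{l\,{\rm even}}\,\delta_{m\,{\rm odd}}.\label{M}
\end{align}
The first term of $M$ comes from expanding the logarithm of the squared factor in (\ref{aba}), and the second from $-2\theta$.

On the real axis $g/|x^+|\le q$ for some $q(g)<1$. Thus $c_m,s_m$ are bounded by $Cq^m/(1+|u|)$ and their derivatives by $Cq^m/(1+u^2)$. Here and below $C$ denotes constants independent of $n$. Since $|Z_{lm}|\le\pi^2g^2/6$ and $1/(1+|u|)\le Cp(u)$, it follows that
\begin{equation}\label{Rb}
|R(u,v)|\le\frac{C\,p(v)}{1+|u|},\qquad |\partial_uR(u,v)|\le\frac{C\,p(v)}{1+u^2},
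\end{equation}
with $C=O(g^2)$ at weak coupling.

Up to $u\to-u$, the spiky string has mode number $1$ on the right cut and $1-n$ on the left cut \cite{fkt}. Our branch of $p$ adds $J$ to the latter. Ordering the roots as $u_1<\dots<u_S$, we therefore set
\begin{equation}
n_k=J-n+1\quad(k\le S'),\qquad n_k=1\quad(k>S'),
\end{equation}
where $S'$ is the number of roots on the left cut. Since $\varphi$ is antisymmetric, the sum of (\ref{log}) over $k$ gives
\begin{equation}\label{sum}
J\sum_kp(u_k)=2\pi\big[S+(J-n)S'\big].
\end{equation}
Cyclicity of the trace requires the winding $(S-nS')/J$ to be an integer. For $J=n$ the two cuts are indistinguishable and we put $S'=0$. Cyclicity then says that $S/n$ is an integer, as in (\ref{op}). The limit (\ref{lim}) corresponds to $2S/n^2\to\bP>0$, $J/n\to K$ and $S'/n\to\nu$.

Introduce the measure $\mu_n=\frac1n\sum_k\delta_{u_k}$ and the counting function
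\begin{equation}\label{z}
z_n(u)=-\frac Jn\,p(u)+\int\big[\pi+2\arctan(u-v)-R(u,v)\big]\,d\mu_n(v).
\end{equation}
Because $2\arctan\frac1y=2\pi\Theta(y)-\pi-2\arctan y$, with $\Theta$ the step function, eqs.~(\ref{log}) read
\begin{equation}\label{zk}
z_n(u_k)=\frac{2\pi}n\Big(k-\frac12-n_k\Big).
\end{equation}
By the spiky state we mean a real solution of (\ref{zk}) with increasing $z_n$.

Such a solution exists for small $g$, uniformly in $n$. To see this, regard the integrals of $c_m,s_m$ against $\mu_n$ as given numbers bounded by $C_0(2g)^m$. Then (\ref{zk}) are the one-loop equations with $p$ replaced by another function. For small $g$ this function is still decreasing, has the same limits at $\pm\infty$, and exceeds $p/2$. The equations are the stationarity conditions of a strictly convex Yang--Yang function \cite{yy}, which grows at infinity because $0<n_k<J$. They have a unique solution, and it is ordered. Summing them gives $\sum_kp(u_k)\le4\pi\sum_kn_k/J=O(n)$. Since $|c_m+is_m|\le C(2g)^mp$, the integrals computed from this solution obey the assumed bound if $C_0$ is large enough. Schauder's fixed point theorem gives a self-consistent solution.

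\subsection{Limit of the root distribution}

Now fix any $g$ and a sequence of spiky states. The number of roots per site, $S/J$, diverges, so we first need to control where the roots are.

By (\ref{sum}), $\int p\,d\mu_n$ is bounded. Sum (\ref{log}) over $k>r$ only. Pairs with both indices above $r$ cancel and the momenta are positive. Using (\ref{Rb}) we get
\begin{equation}
\sum_{j\le r<k}2\arctan\frac1{u_k-u_j}\le2\pi\sum_kn_k+C\Big[\sum_kp(u_k)\Big]^2\le Cn^2 .
\end{equation}
Every term on the left is positive. Given an interval $I$ containing $N$ roots, choose $r$ to split them in half. The left side is then at least $2\lfloor N/2\rfloor^2\arctan(1/|I|)$, so
\begin{equation}\label{bound}
\mu_n(I)\le C\sqrt{1+|I|}\qquad\hbox{for every interval }I.
\end{equation}
In particular, roots at distance more than $\Lambda$ contribute only $O(\Lambda^{-1/2})$ to the integral of a function that falls off as the inverse distance. This justifies the limits taken below.

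Next, $u_1$ is bounded from below. Since $z_n$ increases, (\ref{zk}) implies for $u\ge u_1$
\begin{equation}
z_n(u)+2\pi J/n\ge2\pi+2\pi\mu_n\big((-\infty,u]\big)-O(1/n).
\end{equation}
Suppose $u_1\to-\infty$, and let $\mu'$ be a limit of the measures $\mu_n$ translated by $-u_1$. Its mass is finite, because $p\ge\pi$ on the negative axis. Near $u_1$ we have $p\to2\pi$ and $R\to0$, so
\begin{equation}
\int\big[\pi+2\arctan(u-v)\big]\,d\mu'(v)\ge2\pi+2\pi\mu'\big((-\infty,u)\big),\qquad u>0 .
\end{equation}
For $u\to\infty$ this gives $0\ge2\pi$, a contradiction.

Along a subsequence, $\mu_n$ therefore converges locally to a measure $\mu$, and $z_n$ converges locally uniformly to a smooth function $z$. Between neighboring roots of one cut, $z_n$ increases by $2\pi/n$. Hence on each limiting cut $\mu$ has the density $\rho=z'/2\pi$. More precisely, $z(u)-2\pi\mu((-\infty,u])$ equals $-2\pi(K-1)$ on the left cut and $0$ on the right cut. Inserting this in (\ref{z}), we find
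\begin{equation}\label{eq}
Kp(u)+\int\varphi(u,v)\rho(v)\,dv=
\begin{cases}2\pi(K-1),&u\in[a,a'],\\ 0,&u\in[a'',\infty),\end{cases}
\end{equation}
where $\rho$ vanishes outside these two intervals. With the notation $\av h=\int h\rho\,du$, the charges are given by
\begin{equation}\label{charges}
K\av p=\pi\bP+2\pi(K-1)\nu,\qquad \nu=\int_a^{a'}\rho\,du,\qquad\bg=4g\av{c_1}.
\end{equation}
The right cut is unbounded by (\ref{bound}), since $S/n\to\infty$. Its left end is finite. Otherwise $\mu$ would have mass at most $\nu$, and integrating (\ref{eq}) against $\mu$ would give $K\av p\le2\pi(K-1)\nu$, in conflict with $\bP>0$.

Eqs.~(\ref{eq}), (\ref{charges}) are the finite coupling form of the limit (\ref{lim}). The three endpoints correspond to the three parameters $\bP$, $K$ and $m/n=(\bP/2-\nu)/K$. For $J=n$ there is only the right cut, which from now on we write as $[a,\infty)$.

\section{Spiky strings with $J=n$ at finite coupling: general relations}

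For $J=n$ it is convenient to collect the regular terms of (\ref{eq}) into
\begin{equation}\label{W}
W=p+\sum_m(\alpha_ms_m-\beta_mc_m),\qquad
\alpha_l=\sum_mM_{lm}\av{c_m},\qquad\beta_m=\sum_lM_{lm}\av{s_l}.
\end{equation}
The derivative of (\ref{eq}) is then
\begin{equation}\label{wh}
\rho(u)-\frac1\pi\int_a^\infty\frac{\rho(v)\,dv}{1+(u-v)^2}=\sigma(u)\equiv-\frac{W'(u)}{2\pi},\qquad u>a .
\end{equation}

For given $\sigma$ there is at most one solution with $\int_a^{a+\ell}|\rho|\le C\sqrt{1+\ell}$. Indeed, iterating the equation $N$ times for the difference $h$ of two solutions gives
\begin{equation}
|h(u)|\le\frac1\pi\int_a^\infty\frac{N\,|h(v)|\,dv}{N^2+(u-v)^2}=O(N^{-1/2}).
\end{equation}

To construct the solution we use a factorization familiar from the circular capacitor and the Lieb--Liniger gas \cite{wh}:
\begin{equation}\label{G}
\frac1{1-e^{-|t|}}=G(it)\,G(-it),\qquad
G(\zeta)=\frac{\Gamma\big(1+\frac\zeta{2\pi}\big)}{\sqrt\zeta}\Big(\frac{2\pi e}\zeta\Big)^{\zeta/2\pi}.
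\end{equation}
The function $G$ is analytic and nonzero for ${\rm Re}\,\zeta>0$, and tends to $1$ at infinity. By Binet's formula $\ln G$ is the Laplace transform of a positive function. Hence $G(\zeta)=\int_0^\infty e^{-\zeta y}dU(y)$ for a positive measure $U$, which has a unit atom at $y=0$ and obeys $U([0,\ell])\le eG(1/\ell)\le C\sqrt{1+\ell}$. For a function $h$ define
\begin{equation}\label{tilde}
\tilde h(u)=\int_0^\infty h(u+y)\,dU(y).
\end{equation}
Then
\begin{equation}\label{rho}
\rho(u)=\int_0^{u-a}\tilde\sigma(u-y)\,dU(y).
\end{equation}
To check this, note that by (\ref{G}) the operator in (\ref{wh}), acting on the whole line, undoes the convolution in (\ref{rho}) and then applies the inverse of (\ref{tilde}). That inverse involves only points to the right of $u$, so for $u>a$ it returns $\sigma$. The growth bound holds because $\tilde\sigma=O(u^{-3/2})$ is integrable. Exchanging the order of integration in $\av h$, we obtain
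\begin{equation}\label{pair}
\av h=-\frac1{2\pi}\int_a^\infty\tilde h\,\tW'\,du .
\end{equation}

The transforms we need are explicit, since (\ref{tilde}) multiplies $e^{iut}$ by $G(-it)$. For $t>0$ put
\begin{equation}
w(t)=e^{-t/2}G(-it)=\frac{e^{i\vartheta(t)}}{\sqrt{e^t-1}},\qquad
\vartheta(t)=\frac\pi4+\frac t{2\pi}\ln\frac t{2\pi e}-\arg\Gamma\Big(1+\frac{it}{2\pi}\Big).
\end{equation}
From (\ref{cs}) and (\ref{pp}),
\begin{equation}\label{tcs}
\tilde c_m+i\tilde s_m=\int_0^\infty\frac{dt}t\,J_m(2gt)\,w(t)\,e^{iut},\qquad
\tilde p'=-2\,{\rm Re}\int_0^\infty dt\,J_0(2gt)\,w(t)\,e^{iut},
\end{equation}
with $\tilde p(+\infty)=0$.

Let $e$ be the vector with components $(c_m,s_m)$ and let $Y=\av e$. Write (\ref{W}) as $W=p+e^T\Omega Y$, where $\Omega$ is antisymmetric with $\Omega_{s_lc_m}=M_{lm}=-\Omega_{c_ms_l}$. Taking $h=e$ in (\ref{pair}) closes the equations:
\begin{equation}\label{sys}
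(1-N\Omega)\,Y=Y_0,\qquad
N=-\frac1{2\pi}\int_a^\infty\tilde e\,\tilde e'^{\,T}du,\qquad
Y_0=-\frac1{2\pi}\int_a^\infty\tilde e\,\tilde p'\,du .
\end{equation}
The spin follows from the same formula. Antisymmetry of $\Omega$ gives $\av p=\av W$, and (\ref{pair}) with $h=W$ is the integral of a total derivative. Thus $\pi\bP=\av W=\tW(a)^2/4\pi$. To fix the sign, note that $G\simeq\zeta^{-1/2}$ at small $\zeta$, so that (\ref{rho}) has the tail
\begin{equation}\label{tail}
\rho(u)\simeq\frac{\tW(a)}{2\pi}\,\frac1{\sqrt{\pi u}},\qquad u\to\infty,
\end{equation}
which must be positive. We arrive at
\begin{equation}\label{main}
\boxed{\ \sqrt{\bP}=\frac1{2\pi}\Big[\tilde p(a)+\tilde e(a)^T\Omega Y\Big],\qquad\bg=4g\,Y_{c_1}\ }
\end{equation}
Together with (\ref{sys}), this is a parametric representation of $\bg(\bP,g)$.

The entries of $N$ decrease geometrically in both indices, while those of $\Omega$ grow at most polynomially. The Fredholm determinant $\det(1-N\Omega)$ therefore exists. It is analytic in $a$ and tends to $1$ as $a\to+\infty$. For every $g$, eq.~(\ref{sys}) thus has a unique solution except possibly at isolated values of $a$.

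The dependence on $a$ obeys two simple exact relations. Differentiating (\ref{pair}) and using $\rho(a)=\tilde\sigma(a)$, we find
\begin{equation}\label{y}
\frac{dY}{da}=-\rho(a)\,y,\qquad y\equiv(1-N\Omega)^{-1}\tilde e(a).
\end{equation}
Then $d\sqrt{\bP}/da=-\rho(a)(1+\kappa/2\pi)$ with $\kappa=\tilde e(a)^T\Omega y$. Now $N+N^T=\tilde e(a)\tilde e(a)^T/2\pi$, so
\begin{equation}
\kappa=(\Omega y)^T(y-N\Omega y)=-\frac{\kappa^2}{4\pi}.
\end{equation}
Since $\kappa$ is meromorphic in $a$ and vanishes as $a\to+\infty$, it is identically zero. Hence
\begin{equation}\label{flow}
\frac{d\sqrt{\bP}}{da}=-\rho(a),\qquad\frac{d\bg}{d\sqrt{\bP}}=4g\,y_{c_1}.
\end{equation}
In particular, $\bP$ decreases with $a$ as long as the density at the edge is positive.

\section{Spiky strings with $J=n$ at finite coupling: special cases}

\subsection{Weak coupling}

All orders of perturbation theory are built from the two functions
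\begin{equation}\label{Phi}
\Phi(u)+i\Psi(u)=\frac1\pi\int_0^\infty dt\,\frac{e^{i(ut+\vartheta(t))}}{\sqrt{e^t-1}},
\end{equation}
because the powers of $t$ in the expansion of (\ref{tcs}) become derivatives in $u$. The function $\Phi$ is the transform (\ref{tilde}) of $1/[2\pi(u^2+\frac14)]$, so it is positive. We also define
\begin{equation}
F(a)=\int_a^\infty\Phi\,du,\qquad I_1(a)=\int_a^\infty\Phi^2du,\qquad I_2(a)=\int_a^\infty\Phi\Psi\,du .
\end{equation}
By the Appendix, $F$ decreases from $\infty$ to $0$ along the real axis.

At leading order $\tW=2\pi F$ and $\tilde c_1=\pi g\Phi$. The exact one-loop result is therefore
\begin{equation}\label{one}
\sqrt{\bP}=F(a),\qquad\bg=4\pi g^2\int_a^\infty\Phi(u)^2\,du+O(g^4).
\end{equation}

We can now remove the subsequence taken in section II when $g$ is small. By (\ref{Rb}), the ratio of $\sigma(u)$ to its value at $g=0$ is $1+O(g^2)$ uniformly in $u$. Positivity of $U$ then gives $\sqrt{\bP}=[1+O(g^2)]F(a)$, so $a$ lies in a fixed compact interval. On that interval $N\Omega=O(g^2)$, eq.~(\ref{sys}) is uniquely solvable, and $\bP(a)$ is strictly decreasing. The limit is thus unique and the whole sequence converges. The coefficients of (\ref{sys}) are analytic near $g=0$, so the weak coupling series for $\bg$ has a nonzero radius of convergence.

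At the next order only $M_{11}=4$ contributes. We have $\alpha_1=4\pi gI_1$ and $\beta_1=4\pi gI_2$, and
\begin{equation}
\tilde c_1=\pi g\Big(\Phi+\frac{g^2}2\Phi''\Big),\qquad
\frac{\tW}{2\pi}=F+g^2\big[-\Phi'+2\pi I_1(a)\Psi-2\pi I_2(a)\Phi\big].
\end{equation}
Substituting in (\ref{pair}) gives
\begin{equation}
\bg=4\pi g^2I_1+4\pi g^4\Big[\frac32\int_a^\infty\Phi\Phi''du-2\pi I_1\int_a^\infty\Phi\Psi'du-\pi I_2\Phi(a)^2\Big].
\end{equation}
At fixed $\bP$ the endpoint is shifted by $g^2(-\Phi'+2\pi I_1\Psi-2\pi I_2\Phi)/\Phi$. Including this shift and integrating by parts, we obtain
\begin{equation}\label{two}
\bg=4\pi g^2I_1+2\pi g^4\Big[2\pi I_2\Phi^2-\Phi\Phi'-3\int_a^\infty\Phi'^2du+4\pi I_1\int_a^\infty\Phi'\Psi\,du\Big]+O(g^6),
\end{equation}
where everything is evaluated at the solution $a$ of $F(a)=\sqrt{\bP}$.

The region of small $\bP$ provides a check. For $a\to+\infty$, eqs.~(\ref{Zas}), (\ref{Fas}) give, with $\ell=\ln8\pi a$,
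\begin{equation}
\bP^2=\frac1{16\pi^2a^2}\Big[1+\frac{\ell-1}{\pi a}+\dots\Big],\qquad
I_1=\frac1{32\pi a^2}\Big[1+\frac{3\ell-4}{3\pi a}+\dots\Big].
\end{equation}
The four terms in the bracket of (\ref{two}) tend to $(8+24-27-6)/256\pi a^4$. Hence
\begin{equation}\label{small}
\bg=2\pi^2g^2\bP^2\Big(1-\frac43\bP+\dots\Big)-2\pi^4g^4\bP^4\,(1+\dots)+O(g^6).
\end{equation}
In this region the roots are far from the origin, and a single cut with mode number one describes the circular $(S,J)$ string with winding $m=S/J=n\bP/2$ \cite{art,kz}. In the limit (\ref{lim}) its classical energy is $E-S=\sqrt{J^2+\lambda m^2}$, that is, $1+\bg=\sqrt{1+4\pi^2g^2\bP^2}$. This matches the leading term at both loop orders in (\ref{small}). The known $1/J$ correction to this solution \cite{btz} becomes, at large $m$,
\begin{equation}
\frac\lambda{2J^2}\int_0^\infty dk\,\Big(k\sqrt{k^2+4m^2}-k^2-2m^2\Big)=-\frac{4\lambda m^3}{3J^2},
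\end{equation}
which matches the term $-\frac43\bP$. So the $1/J$ corrections to the circular string survive in the limit (\ref{lim}), and eq.~(\ref{one}) includes all of them at one loop.

\subsection{Large $\bP$ at any coupling}

Let $a=-L$ with $L\to\infty$ at fixed $g$. In this subsection the error terms are understood up to powers of $\ln L$. By (\ref{Zas}), at $u=-L$
\begin{equation}\label{edge}
\tilde c_m=\pi g\,\Phi\,\delta_{m1}+O(L^{-5/2}),\qquad\tilde s_m=O(L^{-3/2}),\qquad\tilde p=2\pi F+O(L^{-3/2}).
\end{equation}
Together with (\ref{pars}) this gives
\begin{equation}\label{Nas}
N_{c_ls_m}=-\tfrac12Z_{lm}+O(L^{-2}),\qquad N_{s_lc_m}=\tfrac12Z_{lm}+O(L^{-2}),
\end{equation}
while $N_{cc}=O(L^{-1})$ and $N_{ss}=O(L^{-3})$. The two parities therefore decouple at leading order. Using (\ref{src}), the system (\ref{sys}) becomes
\begin{align}
\big[(1+\tfrac12ZM)\av c\big]_m&=g\,\delta_{m1}(\ln4L+\gE)+v_m+o(1),\label{even}\\
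\big[(1+\tfrac12ZM^T)\av s\big]_m&=\frac{\pi g}2\,\delta_{m1}+O(L^{-1}).\label{odd}
\end{align}
Eq.~(\ref{even}) is the matrix form \cite{bbks} of the equations of \cite{bes,fz}.\footnote{The matrix is invertible for all real $g$. Let $D={\rm diag}(\sqrt m)$ and ${\cal K}=2DZD\ge0$, and let $e,o$ label its even and odd blocks. Then $D(1+\frac12ZM)D^{-1}=(1+{\cal K}-2{\cal K}_{eo})(1+2{\cal K}_{eo})$. The first factor has the positive symmetric part $1+{\cal K}_{ee}+{\cal K}_{oo}$, and ${\cal K}_{eo}^2=0$. The matrix in (\ref{odd}) has the same determinant.} In terms of $T=(1+\frac12ZM)^{-1}$,
\begin{equation}
f=8g^2T_{11}=8g^2-\frac{8\pi^2}3g^4+\dots,\qquad B=8g\,(Tv)_1=-24\zeta(3)g^4+\dots,
\end{equation}
so that
\begin{equation}\label{const}
\bg=\frac f2(\ln4L+\gE)+\frac B2+o(1).
\end{equation}

The odd equation does not affect (\ref{const}), but it is needed at the next order. Transposition gives $[M^T(1+\frac12ZM^T)^{-1}]_{11}=(MT)_{11}=4T_{11}$, since $M_{1m}=4\delta_{m1}$. Hence $\beta_1=\pi f/4g+O(L^{-1})$, and (\ref{main}) gives
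\begin{equation}\label{PL}
\sqrt{\bP}=F(-L)-\frac{\pi f}8\,\Phi(-L)+O(L^{-3/2}).
\end{equation}
For the vector $y$ in (\ref{y}), eqs.~(\ref{edge}), (\ref{Nas}) imply $y_s=O(L^{-3/2})$ and $y_{c_1}=\pi gT_{11}\Phi(-L)+O(L^{-5/2})$. The second relation in (\ref{flow}) thus becomes
\begin{equation}\label{slope}
\frac{d\bg}{d\sqrt{\bP}}=\frac{\pi f}2\,\Phi(-L)+O(L^{-5/2}).
\end{equation}
We multiply (\ref{PL}) by (\ref{slope}). The logarithms in (\ref{neg}) cancel in the product $F\Phi=\frac2\pi(1+\frac1{2\pi L}+\dots)$. With $L\simeq\pi\bP/4$ we get
\begin{equation}
\frac{d\bg}{d\ln\bP}=\frac f2\Big[1+\Big(\frac2{\pi^2}-\frac f4\Big)\frac1{\bP}+O(\bP^{-2})\Big].
\end{equation}
Integrating, and fixing the constant by (\ref{const}), we obtain (\ref{large}).

There is no $\ln\bP/\bP$ term in (\ref{large}), and the $1/\bP$ term depends on the coupling only through $f$. With $f=4g-3\ln2/\pi+\dots$ \cite{bkk}, its coefficient at strong coupling is
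\begin{equation}\label{pred}
\frac{f^2}8-\frac f{\pi^2}=2g^2-\Big(\frac{3\ln2}\pi+\frac4{\pi^2}\Big)g+O(1).
\end{equation}
We check the first term against the classical string in the next section. The second is a prediction for the one-loop string correction.

\section{Periodic spike solution from the strong coupling limit}

Let us now take $g\to\infty$ with
\begin{equation}
a=-g\,(b+b^{-1}),\qquad0<b<1\quad\hbox{fixed}.
\end{equation}
We look for a solution with the semiclassical scaling, in which $\rho$ is a function of $u/g$ of order one and $\bg=O(g)$. We expand the sums over $m$ term by term, following the treatment of the scaling function in \cite{aabek}.

Put $u=g(X+X^{-1})$, and define
\begin{equation}
\xi_m={\rm Re}\,\av{(g/x^+)^m},\qquad\eta_m=\av{g^mq_{m+1}},\qquad\eta_0=0 .
\end{equation}
We have $\xi_m=O(g)$ and $|\eta_m|\le\eta_1=\bg/2g=O(1)$. A root well inside $|u|<2g$ carries energy of order $g$, so there are only $O(1)$ such roots per site. At leading order, therefore, $\xi_m=\int_{|u|>2g}\rho X^{-m}du$.

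For odd $l-m$ and large $g$, we have $Z_{lm}\simeq g/2lm$ if $|l-m|=1$, and $Z_{lm}=O(1)$ otherwise. The coefficients in (\ref{W}) become
\begin{align}
\alpha_m&=2m\epsilon_m\eta_m\quad(m\hbox{ odd}),\qquad\beta_m=-2m\epsilon_m\eta_m\quad(m\hbox{ even}),\label{ab1}\\
\alpha_m\ (m\hbox{ even}),\ \ \beta_m\ (m\hbox{ odd})&=4\epsilon_m\big[\xi_m+g(\eta_{m+1}-\eta_{m-1})\big]+O(1).\label{ab2}
\end{align}
On $|u|<2g$, where $X=e^{i\chi}$, the coefficients (\ref{ab2}) multiply the independent functions $\pm\sin(m\chi)/m$. All other terms of (\ref{eq}) are of order one. The brackets must therefore vanish at order $g$ for all $m\ge1$. Since $du=g(1-X^{-2})dX$, the solution of this recursion is
\begin{equation}\label{H}
\sum_{m\ge0}\eta_mX^m=-H(X),\qquad H(X)=\int\frac{\rho\,dX'}{X-X'}+\frac{\kappa_+}{X-1}+\frac{\kappa_-}{X+1},\qquad H(0)=0 .
\end{equation}
The integral runs over $(-1/b,-1)\cup(1,\infty)$, and the constants $\kappa_\pm$ multiply the two homogeneous solutions.

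On $|u|>2g$ the terms with the coefficients (\ref{ab2}) are suppressed by $1/g$. The coefficients (\ref{ab1}) multiply $\epsilon_mX^{-m}/m$, and $p\to2\pi\Theta(-u)$. Thus
\begin{equation}
W=2\pi\Theta(-u)-2H(1/X),\qquad\int\frac{\rho(v)\,dv}{u-v}=H(X)+H(1/X).
\end{equation}
The second relation follows from $\frac{dv}{u-v}=dX'\big[\frac1{X-X'}+\frac1{1/X-X'}+\frac1{X'}\big]$ and $H(0)=0$. The terms $H(1/X)$ cancel in (\ref{eq}), leaving
\begin{equation}\label{rh}
H(X+i0)+H(X-i0)=\begin{cases}-2\pi,&-1/b<X<-1,\\ 0,&X>1.\end{cases}
\end{equation}
This is a finite-gap equation of the type derived in \cite{kz}.

By (\ref{rh}), the expansion of $H$ near $X=\pm1$ contains only a constant and half-integer powers. Hence $\kappa_\pm=0$, and finiteness of the energy allows at most an inverse square root there. At $X=-1/b$ the function $H$ is bounded, because the number of holes per site on $u<a$ is finite. At infinity $H=O(X^{-1/2})$ by (\ref{tail}). It follows that $H(X)X^{-1}\sqrt{(1-X^2)/(1+bX)}$ is the Cauchy integral of its jump across the left cut. This gives
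\begin{equation}
H(X)=-X\sqrt{\frac{1+bX}{1-X^2}}\int_b^1\frac{r(v)\,dv}{1+vX},\qquad r(v)=\sqrt{\frac{1-v^2}{v(v-b)}} .
\end{equation}
The energy is $\bg=-2gH'(0)$. The spin is read off by comparing $\rho=-\frac1\pi{\rm Im}\,H(X+i0)$ at large $X$ with the tail $\sqrt{\bP/\pi u}$ in (\ref{tail}). We find
\begin{equation}\label{strong}
\bg=2g\int_b^1r\,dv,\qquad\bP=\frac{gb}\pi\Big(\int_b^1\frac rv\,dv\Big)^2 .
\end{equation}

Let us compare with the periodic spike solution in section II\,B of \cite{iktt}, which has string tension $2g$ and extends over $z_1\le z\le z_0$. In the variables $v=z^2/z_0^2$ and $b=z_1^2/z_0^2$, the integrals given there for $|P_+|/\mu$ and $P_-\Delta x_-/\pi$ are
\begin{equation}\label{iktt}
\bg=2g\int_b^1\Big[\frac1r+\Big(1-\frac b{2v}\Big)r\Big]dv,\qquad
\bP=\frac{2g}\pi\int_b^1\frac rv\,dv\int_b^1\frac{dv}r .
\end{equation}
Since $\frac d{dv}[(v-b)r]=\frac{br}{2v}-\frac1r$, and $(v-b)r$ vanishes at both ends, we have $\int dv/r=\frac b2\int r\,dv/v$. Eqs.~(\ref{strong}) and (\ref{iktt}) therefore coincide for all $b$.

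For $b\to0$ the integrals in (\ref{strong}) are $\ln\frac8b-1-\frac{\pi b}4+\dots$ and $\frac2b-\frac\pi2+\dots$. Eliminating $b$,
\begin{equation}
\bg=2g\Big(\ln\frac{2\pi\bP}g-1\Big)+\frac{2g^2}{\bP}+\dots,
\end{equation}
in agreement with the first term of (\ref{pred}).

\section{Conclusions}

We have taken the pp-wave limit of \cite{iktt} directly in the all-loop asymptotic Bethe equations, as proposed in \cite{fkt}. For the operators (\ref{op}), the anomalous dimension per spike is given at finite coupling by (\ref{sys}) and (\ref{main}). This one function reproduces the circular string with its $1/J$ correction at small $\bP$, the known large spin terms at large $\bP$, and the periodic-spike string at strong coupling. It also gives the two-loop energy for all $\bP$ and the $1/\bP$ term for all couplings.

Some questions remain. Away from weak coupling we assumed that the counting function is increasing, and we have not excluded isolated zeros of $\det(1-N\Omega)$. For $J>n$ we derived the equation (\ref{eq}) but did not solve it. It would also be interesting to extract the $1/g$ correction to (\ref{strong}) at finite $\bP/g$, and to compare it and (\ref{pred}) with the large $n$ limit of the string computation in \cite{brt}.

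\appendix
\section*{Appendix: Expansions and integrals}

At small $\zeta$,
\begin{equation}
G(\zeta)=\zeta^{-1/2}\Big[1+\frac\zeta{2\pi}\Big(1-\gE-\ln\frac\zeta{2\pi}\Big)+O(\zeta^2\ln^2\zeta)\Big].
\end{equation}
Put $z=u+\frac i2$, with $0<\arg z<\pi$. We use $\int_0^\infty(-it)^\delta e^{izt}dt=i\Gamma(\delta+1)z^{-\delta-1}$ and its derivative in $\delta$. For large $|z|$, eq.~(\ref{Phi}) then gives
\begin{align}
\Phi+i\Psi&=\frac i{\sqrt{\pi z}}\Big[1+\frac{\ln8\pi z-1}{4\pi z}+O\Big(\frac{\ln^2z}{z^2}\Big)\Big],\label{Zas}\\
F&=2\,{\rm Im}\,\Big\{\sqrt{\frac z\pi}\,\Big[1-\frac{\ln8\pi z+1}{4\pi z}+\dots\Big]\Big\}.\label{Fas}
\end{align}
All coefficients in the brackets are real. For $u\to+\infty$ this gives $\Phi\simeq u^{-3/2}/4\sqrt\pi$ and $\Psi\simeq(\pi u)^{-1/2}$. For $u=-L\to-\infty$, with $\ell=\ln8\pi L$, it gives $\Psi=O(L^{-3/2})$ and
\begin{equation}\label{neg}
\Phi=\frac1{\sqrt{\pi L}}\Big[1+\frac{1-\ell}{4\pi L}+\dots\Big],\qquad
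F=2\sqrt{\frac L\pi}\,\Big[1+\frac{1+\ell}{4\pi L}+\dots\Big].
\end{equation}

Since $|w|^2=1/(e^t-1)$, Parseval's formula applied to (\ref{tcs}) gives
\begin{equation}\label{pars}
\int_{-\infty}^\infty\tilde c_l\tilde s_m'\,du=\pi Z_{lm},\qquad
\int_{-\infty}^\infty\tilde c_l\tilde c_m'\,du=\int_{-\infty}^\infty\tilde s_l\tilde s_m'\,du=0 .
\end{equation}
The integrals $I_1$ and $I_2$ are sensitive to the singularity of $w$ at $t=0$ and need separate treatment.

The function $(\Phi+i\Psi)^2$ is analytic in the upper half-plane and behaves as $-1/\pi u$ at infinity. Closing the contour by a large semicircle gives $\int_{-L}^L(\Phi+i\Psi)^2du\to i$, so $I_2(-\infty)=\frac12$.

For $I_1$, replace $G(-it)$ by $G(\varepsilon-it)$. This multiplies $\Phi$ by $e^{\varepsilon u}$ at large negative $u$. Computing $\pi\int\Phi^2du$ in $t$ and in $u$, for $1\ll L\ll1/\varepsilon$, gives
\begin{equation}
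\ln\frac2\varepsilon=\pi I_1(-L)-\gE-\ln2\varepsilon L+o(1).
\end{equation}
Hence $\pi I_1(-L)=\ln4L+\gE+o(1)$.

Finally, subtract $\pi g\delta_{m1}I_1$ and $\pi g\delta_{m1}I_2$ from the two components of $Y_0$. Parseval's formula applies to the remainders, and we obtain for $a=-L$
\begin{align}
(Y_0)_{c_m}&=g\,\delta_{m1}(\ln4L+\gE)+v_m+o(1),\qquad(Y_0)_{s_m}=\frac{\pi g}2\,\delta_{m1}+O(L^{-1}),\nonumber\\
v_m&=\int_0^\infty\frac{dt}t\,\frac{J_m(2gt)J_0(2gt)-gt\,\delta_{m1}}{e^t-1}.\label{src}
\end{align}

\end{document}
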